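\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newenvironment{clproof}{\begin{list}{}{\setlength{\leftmargin}{3mm}}\item {\it Proof.} }{\hfill$\lozenge$\end{list}}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand{\fvs}{\operatorname{fvs}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Graphs without $k$ vertex-disjoint $(S_1,S_2)$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huynh, Joos, and Wollan (2019) used a flat wall theorem to prove that $(S_1,S_2)$-cycles have the Erd\H{o}s--P\'osa property.
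Here an $(S_1,S_2)$-cycle is a cycle that meets each of two prescribed vertex sets $S_1$ and $S_2$.
We determine the order of the best bounding function.

We show that if a graph has no $k$ vertex-disjoint $(S_1,S_2)$-cycles, then $\cO(k\log k)$ vertices hit all of them, which is optimal up to a constant factor.
The proof replaces walls by matroid intersection, and it gives a polynomial-time $35$-approximation for the smallest hitting set.
We obtain the same optimal order for cycles through at least two vertices of one prescribed set.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs are finite, and loops and parallel edges are permitted.
For a positive integer $k$, let $f(k)$ be the least integer such that every graph without $k$ vertex-disjoint cycles can be made a forest by deleting at most $f(k)$ vertices.
Erd\H{o}s and P\'osa~\cite{EP} showed that $f(k)$ exists and is $\Theta(k\log k)$.
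A family of subgraphs has the \emph{Erd\H{o}s--P\'osa property} if the analogous statement holds with some \emph{bounding function} in place of $f$.
Once the property is known for a family, the next problem is to find the order of its best bounding function.
This has been done, for instance, for long cycles~\cite{MNSW} and for minor models of a fixed planar graph~\cite{CHJR}.

A much studied constraint is that the cycles should meet a prescribed vertex set $S$.
For these \emph{$S$-cycles}, Kakimura, Kawarabayashi, and Marx~\cite{KKM} obtained the bound $\cO(k^2\log k)$, and Pontecorvi and Wollan~\cite{PW} improved it to the optimal $\cO(k\log k)$.
There are also versions for long $S$-cycles~\cite{BJS} and for their induced packings~\cite{AK}.
For $k=2$, Kang, Kwon, and Lee~\cite{KKL} proved that the exact bound for $S$-cycles is $4$, whereas $f(2)=3$; see~\cite{Lovasz}.

Much less is known when there are several prescribed sets.
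An \emph{$(S_1,S_2)$-cycle} is a cycle that meets both $S_1$ and $S_2$.
Huynh, Joos, and Wollan~\cite{HJW} proved that these cycles have the Erd\H{o}s--P\'osa property, and that the property fails for three sets.
Their proof rests on a flat wall theorem for group-labelled graphs.
Gollin, Hendrey, Kwon, Oum, and Yoo~\cite{GHKOY} later proved a more general theorem, again by finding the cycles in a large wall.
The bounding functions produced by these arguments are far larger than $k\log k$.
As far as we know, no other proof has been given, and the order of the best bounding function for two sets has remained open.

In this paper, we determine this order.
We call a triple $(G,S_1,S_2)$ with $S_1,S_2\subseteq V(G)$ a \emph{doubly rooted graph}; the two sets may intersect.
A \emph{hitting set} of $(G,S_1,S_2)$ is a vertex set meeting every $(S_1,S_2)$-cycle.
Let $\tau(G,S_1,S_2)$ be the size of a smallest hitting set, and let $\mu(G,S_1,S_2)$ be the largest number of vertex-disjoint $(S_1,S_2)$-cycles.

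\begin{theorem}\label{thm:main}
Let $k$ be a positive integer and let $(G,S_1,S_2)$ be a doubly rooted graph with $\mu(G,S_1,S_2)<k$.
Then $\tau(G,S_1,S_2)\le 35f(k)=\cO(k\log k)$.
\end{theorem}

The choice $S_1=S_2=V(G)$ shows that no bound below $f(k)$ is possible.
This remains so for disjoint sets: subdivide every edge twice, and put one of its two new vertices in each set.

Theorem~\ref{thm:main} follows from a statement that reduces $(S_1,S_2)$-cycles to ordinary cycles.
A \emph{frame} of $(G,S_1,S_2)$ is a subgraph of $G$ in which every cycle is an $(S_1,S_2)$-cycle.
For a graph $W$, let $\beta(W)$ be its cycle rank, and let $\fvs(W)$ be the least number of vertices meeting all its cycles.

\begin{theorem}\label{thm:frame}
Every doubly rooted graph has a frame $W$ of maximum degree at most $8$ and a hitting set $T$ such that
\[\abs{T}\le 5\beta(W)\le 35\fvs(W).\]
Both can be found in polynomial time.
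\end{theorem}

\begin{corollary}\label{cor:applications}
The following hold for doubly rooted graphs $(G,S_1,S_2)$.
\begin{enumerate}[(1)]
\item A hitting set of size at most $35\tau(G,S_1,S_2)$ can be found in polynomial time.
\item Given $k$, either $k$ vertex-disjoint $(S_1,S_2)$-cycles or a hitting set of size $\cO(k\log k)$ can be found in polynomial time.
\item For every simple graph $H$ there is a constant $c_H$ such that $\tau(G,S_1,S_2)\le c_H\,\mu(G,S_1,S_2)$ whenever $G$ is simple and has no $H$-minor.
\end{enumerate}
\end{corollary}

When $S_1=S_2$, the problem in (1) is \textsc{Subset Feedback Vertex Set}, for which Even, Naor, and Zosin~\cite{ENZ} gave an $8$-approximation.
We know of no earlier constant-factor approximation for two sets.

The method also handles many prescribed sets, provided that a cycle has to meet only two of them.
In analogy with the $\cS$-paths of Mader~\cite{Mader}, for a family $\cS$ of pairwise disjoint vertex sets we call a cycle an \emph{$\cS$-cycle} if it meets at least two members of $\cS$.

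\begin{theorem}\label{thm:family}
Let $k\ge 2$ and $q\ge 1$ be integers.
Let $\cS$ be a family of pairwise disjoint vertex sets of a graph $G$, at most $q$ of which have more than one vertex.
If $G$ has no $k$ vertex-disjoint $\cS$-cycles, then all $\cS$-cycles can be hit by at most
\[\Bigl(112+35\bigl\lceil \log_2 \min\{q,\,56f(k)\}\bigr\rceil\Bigr)f(k)\]
vertices.
\end{theorem}

This bound is $\cO(k\log^2k)$ however large $\cS$ is.
When $\cS$ consists of the singletons of a set $S$, it gives $112f(k)$ for the cycles through at least two vertices of $S$.
That order is again optimal, as one sees by taking $S=V(G)$ in a loopless graph.

Let us outline the proof of Theorem~\ref{thm:frame}.
We start from the idea of Kang, Kwon, and Lee~\cite{KKL}.
They grow a subgraph all of whose cycles are $S$-cycles, use its cycle rank to select a few vertices, and show that an $S$-cycle avoiding these vertices allows the subgraph to grow further.
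Arguments of this kind go back to Simonovits~\cite{Simonovits} and, for $S$-cycles, to~\cite{PW}.
With two sets, the growth can get stuck, because a path that is suitable for $S_1$ may create a cycle missing $S_2$.

Our remedy is to observe that the subgraphs grown in~\cite{KKL} are the independent sets of a matroid.
Frames are therefore the common independent sets of two matroids.
The matroid intersection theorem of Edmonds~\cite{Edmonds} then takes the place of the extension lemma~\cite[Lemma~4.3]{KKL}: if all frames have cycle rank at most $t$, then there is a hitting set of size at most $t$.
This step is closely related to Tutte's linking theorem~\cite{Tutte}.

A frame of large cycle rank need not contain even two disjoint cycles, so we must also control its degrees.
This is the main step.
Suppose that $W$ is a frame of bounded degree, and that some frame avoiding the branching vertices of $W$ has more than three times its cycle rank.
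We show that an exchange between the two frames increases the cycle rank of $W$, while raising no degree by more than $6$.
The principle that a much larger solution guarantees a cheap augmentation is borrowed from algorithms for matchings~\cite{HK} and for matroid intersection~\cite{Cunningham}.

Notation and the results of Edmonds are collected in Section~\ref{sec:prelim}, and Section~\ref{sec:example} illustrates the two obstacles just described.
The proofs are then divided in the following way.
\begin{itemize}
\item In Section~\ref{sec:basic}, we bound $\tau(G,S_1,S_2)$ by the largest cycle rank of a frame.
\item In Section~\ref{sec:degree}, we pass to frames of bounded degree, and prove Theorems~\ref{thm:main} and~\ref{thm:frame} and Corollary~\ref{cor:applications}.
\item In Section~\ref{sec:family}, we prove Theorem~\ref{thm:family}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

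A loop is a cycle and contributes $2$ to the degree of its vertex. Two parallel edges also form a cycle.
A \emph{branching vertex} is a vertex of degree at least $3$.

\subsection{Cycle rank}

We identify a set $A\subseteq E(G)$ with the spanning subgraph $(V(G),A)$, so isolated vertices count among the components of $A$.
If $A$ has $c$ components, then we put
\[r(A)=\abs{V(G)}-c \qquad\text{and}\qquad \beta(A)=\abs{A}-r(A).\]
Thus $r$ is the rank function of the cycle matroid of $G$, and it is submodular.
The \emph{cycle rank} $\beta(A)$ is the least number of edges whose removal turns $A$ into a forest.
For a subgraph $W$, we write $\beta(W)=\beta(E(W))$.
Deleting an edge lowers the cycle rank by one if the edge lies on a cycle, and leaves it unchanged otherwise.

For $K\subseteq E(G)$, the graph $G/K$ is obtained by deleting $K$ and identifying the vertices of each component of $K$.
Loops and parallel edges are kept, so its edge set is $E(G)\setminus K$.
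The rank of a set $A$ in $G/K$ is $r(A\cup K)-r(K)$.

An edge set is \emph{even} if all degrees in it are even.
Every even set is an edge-disjoint union of cycles.
If $Z$ is even in $G$, then $Z\setminus K$ is even in $G/K$.

The last part of the next lemma is essentially~\cite[Lemma~4.5]{KKL}.

\begin{lemma}\label{lem:rank}
Let $W$ be a graph.
\begin{enumerate}[(1)]
\item If $W$ is non-null and has minimum degree at least $2$, then $\sum_{v}(\deg_W(v)-2)\le 2\beta(W)-2$.
In particular, $W$ has maximum degree at most $2\beta(W)$ and at most $2\beta(W)$ branching vertices.
\item If $W$ has maximum degree at most $8$, then $\beta(W)\le 7\fvs(W)$.
\item If a vertex set $S$ meets every cycle of $W$, then so does a subset of $S$ of size at most $\beta(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The terms of the sum are non-negative. The sum equals $2\abs{E(W)}-2\abs{V(W)}=2\beta(W)-2c$, where $c\ge 1$ is the number of components.

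(2) Delete the edges at a vertex one at a time.
If there are eight of them, then none is a loop, and the last one lies on no cycle when it is deleted.
So the deletion of a vertex lowers the cycle rank by at most $7$.

(3) While a cycle remains, delete a vertex of $S$ on it. Each deletion lowers the cycle rank.
\end{proof}

\subsection{Doubly rooted graphs}

For a doubly rooted graph $(G,S_1,S_2)$ and $i\in\{1,2\}$, let $F_i$ be the set of edges with an end in $S_i$.
A cycle meets $S_i$ if and only if it has an edge in $F_i$.
We denote by $\rho(G,S_1,S_2)$ the largest cycle rank of a frame.
When we pass to a subgraph of $G$, the prescribed sets are restricted to it without a change of notation.

A frame is \emph{thin} if each of its vertices has degree between $2$ and $8$.
The null graph counts as a thin frame.

\subsection{Matroid intersection}

We use the following results of Edmonds; see also~\cite[Chapter~41]{Schrijver}.
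For a vector $x\in\mathbb{R}^E$ and $A\subseteq E$, we write $x(A)=\sum_{e\in A}x_e$.

\begin{theorem}[Edmonds~\cite{Edmonds}]\label{thm:edmonds}
Let $M_1$ and $M_2$ be matroids on a finite set $E$, with rank functions $r_1$ and $r_2$.
\begin{enumerate}[(1)]
\item The largest size of a common independent set equals $\min_{A\subseteq E}\bigl(r_1(A)+r_2(E\setminus A)\bigr)$.
\item If $x\in\mathbb{R}^E$ is non-negative and $x(A)\le r_i(A)$ for all $A\subseteq E$ and $i\in\{1,2\}$, then $x$ is a convex combination of incidence vectors of common independent sets.
\end{enumerate}
\end{theorem}

If independence can be tested in polynomial time, then a largest common independent set and a minimizing set $A$ can be found in polynomial time.
So can a common independent set of minimum weight among those of a given size~\cite[Chapter~41]{Schrijver}.

\section{Two examples showing the obstacles}\label{sec:example}

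The examples in this section are not needed for the proofs.
The first shows that a frame which cannot be enlarged may be far from a largest one.

Let $W$ be the cycle $a\,b\,u_1v_1u_2v_2\cdots u_nv_n\,a$.
Obtain $G$ by adding, for each $j$, two vertices $x_j$ and $y_j$, both adjacent to $u_j$ and $v_j$.
Let $S_1=\{a,x_1,\ldots,x_n\}$ and $S_2=\{b,y_1,\ldots,y_n\}$.
Then $W$ is a frame.
A subgraph that contains $W$ and has larger cycle rank contains a triangle $u_jx_jv_j$ or $u_jy_jv_j$, so it is not a frame.
Nevertheless, the $n$ cycles $u_jx_jv_jy_ju_j$ are vertex-disjoint $(S_1,S_2)$-cycles.
We must therefore be willing to remove edges from a frame as it grows.

For the second example, take $n$ triangles that share one vertex and are otherwise disjoint.
In each triangle, put one of the two other vertices in $S_1$ and the remaining one in $S_2$.
The whole graph is a frame of cycle rank $n$, but it has no two vertex-disjoint cycles.
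Hence it is not enough to maximize the cycle rank.

\section{Basic lemmas for Theorem~\ref{thm:frame}}\label{sec:basic}

In this section, $(G,S_1,S_2)$ is a doubly rooted graph and $E=E(G)$.

\subsection{Frames as common independent sets}

For $i\in\{1,2\}$, let $M_i$ be the direct sum of the cycle matroid of $G-S_i$ and the free matroid on $F_i$.
This is a matroid on $E$, with rank function
\begin{equation}\label{eq:rank}
r_i(A)=r(A\setminus F_i)+\abs{A\cap F_i}.
\end{equation}
A set $A$ is independent in $M_i$ if and only if $A\setminus F_i$ is a forest, that is, every cycle in $A$ meets $S_i$.
So the common independent sets of $M_1$ and $M_2$ are exactly the edge sets of frames.

Given a frame $W$, start from $E(W)$ and, for as long as possible, add an edge of $G$ that joins two different components of the current set.
We call the result a \emph{completion} of $W$.
No new cycle is created, so a completion is a common independent set of size $r(E)+\beta(W)$.
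Conversely, every common independent set $I$ satisfies $\abs{I}\le r(E)+\beta(I)$.
Theorem~\ref{thm:edmonds}(1) therefore gives
\begin{equation}\label{eq:minmax}
r(E)+\rho(G,S_1,S_2)=\min_{A\subseteq E}\bigl(r_1(A)+r_2(E\setminus A)\bigr).
\end{equation}

\subsection{Finding a hitting set}

The next lemma turns a minimizer in~\eqref{eq:minmax} into a vertex set.
Its second conclusion is used only in Section~\ref{sec:family}.

\begin{lemma}\label{lem:cut}
Let $(Q_0,Q_1,Q_2)$ be a partition of $E$ into possibly empty sets, and let
\[t=\abs{Q_0}+r(Q_1)+r(Q_2)-r(E).\]
Then one can find in polynomial time a set $X$ of at most $t$ vertices with the following properties.
\begin{enumerate}[(1)]
\item Every cycle of $G-X$ has all its edges in $Q_1$ or all its edges in $Q_2$.
\item No two distinct vertices outside $X$ lie both in a common component of $Q_1$ and in a common component of $Q_2$.
\end{enumerate}
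\end{lemma}
\begin{proof}
We build a graph $G^*$.
Replace each vertex $v$ of $G$ by two vertices $v^1$ and $v^2$ joined by a new edge $e_v$.
An edge $uv$ of $G$ is placed between $u^1$ and $v^1$ if it belongs to $Q_0\cup Q_1$, and between $u^2$ and $v^2$ if it belongs to $Q_2$.
Let $\Gamma=G^*/(Q_1\cup Q_2)$ and $n=\abs{V(G)}$.

The vertices of $\Gamma$ correspond to the components of $Q_1$ and the components of $Q_2$ in $G$, so there are $2n-r(Q_1)-r(Q_2)$ of them.
Its edges are the $n$ edges $e_v$ and the edges of $Q_0$.
Both $G$ and $\Gamma$ are contractions of $G^*$, so $\Gamma$ has $n-r(E)$ components.
Hence
\[\beta(\Gamma)=(n+\abs{Q_0})-(2n-r(Q_1)-r(Q_2))+(n-r(E))=t.\]
Choose a set $Y$ of $t$ edges such that $\Gamma-Y$ is a forest.
Let $X$ consist of the vertices $v$ with $e_v\in Y$, together with one end in $G$ of each edge of $Y\cap Q_0$.

Let $C$ be a cycle of $G-X$.
Add to $E(C)$ the edge $e_v$ for every vertex $v$ at which $C$ passes between $Q_2$ and $Q_0\cup Q_1$.
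This gives the edge set $Z$ of a cycle of $G^*$, and $Z\cap Y=\emptyset$.
The set $Z\setminus(Q_1\cup Q_2)$ is even in the forest $\Gamma-Y$, so it is empty.
Thus $C$ has no edge in $Q_0$ and never passes between $Q_1$ and $Q_2$. This proves (1).

If $u$ and $v$ violated (2), then $e_u$ and $e_v$ would be parallel edges of the forest $\Gamma-Y$.
\end{proof}

\begin{proposition}\label{prop:hitting}
A hitting set of size at most $\rho(G,S_1,S_2)$ exists and can be found in polynomial time.
\end{proposition}
\begin{proof}
Let $A$ attain the minimum in~\eqref{eq:minmax}.
Put $Q_1=A\setminus F_1$ and $Q_2=(E\setminus A)\setminus F_2$, and let $Q_0$ consist of the remaining edges.
By~\eqref{eq:rank},
\[\abs{Q_0}+r(Q_1)+r(Q_2)=r_1(A)+r_2(E\setminus A)=r(E)+\rho(G,S_1,S_2).\]
A cycle with all its edges in $Q_i$ misses $S_i$.
So the set $X$ from Lemma~\ref{lem:cut} is the required hitting set.
\end{proof}

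\subsection{Finding a cheap augmentation}

The following lemma is a standard consequence of Theorem~\ref{thm:edmonds}(2), and it holds for any two matroids.

\begin{lemma}\label{lem:cheap}
Let $I$ and $J$ be common independent sets with $d=\abs{J}-\abs{I}\ge 1$, and let $L\subseteq E\setminus I$.
Then there is a common independent set $I'$ with $\abs{I'}=\abs{I}+1$ and $\abs{I'\cap L}\le \abs{L}/d$.
\end{lemma}
\begin{proof}
Let $s=\abs{I}+1$, and let $x=(1-\frac1d)\chi^I+\frac1d\chi^J$, where $\chi^I$ and $\chi^J$ are the incidence vectors of $I$ and $J$.
Then $x(E)=s$ and $x(L)\le\abs{L}/d$.
Moreover, $x(A)\le\min\{r_i(A),s\}$ for all $A\subseteq E$ and $i\in\{1,2\}$.

The function $\min\{r_i,s\}$ is the rank function of a truncation of $M_i$.
By Theorem~\ref{thm:edmonds}(2) for the two truncations, $x$ is a convex combination of incidence vectors of common independent sets of size at most $s$.
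Since $x(E)=s$, each set with a positive coefficient has size exactly $s$.
One of these sets has at most $x(L)$ elements in $L$.
\end{proof}

\section{Reduction to a frame of bounded degree}\label{sec:degree}

We now show that a thin frame can be replaced by a larger one, unless deleting its branching vertices destroys all much larger frames.

\begin{proposition}\label{prop:grow}
Let $W$ be a thin frame of a doubly rooted graph $(G,S_1,S_2)$, and let $B$ be the set of branching vertices of $W$.
If $\rho(G-B,S_1,S_2)>3\beta(W)$, then $(G,S_1,S_2)$ has a thin frame $W'$ with $\beta(W')>\beta(W)$.
Such a frame can be found in polynomial time.
\end{proposition}
\begin{proof}
Let $m=\beta(W)$, and let $H$ be a frame in $G-B$ with $h=\beta(H)>3m$.
After repeatedly deleting vertices of degree at most $1$, we may assume that $H$ has minimum degree at least $2$.
We look for $W'$ inside $W\cup H$, so we may also assume that $G=W\cup H$.
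Let $E=E(G)$.

At each vertex $v$ of $H$, mark at most $\deg_H(v)-2$ incident edges of $H$, so that the other edges of $H$ contribute at most $2$ to the degree of $v$.
Let $L$ be the set of marked edges that do not belong to $W$.
By Lemma~\ref{lem:rank}(1), we have $\abs{L}\le 2h$.
A vertex outside $B$ has degree at most $2$ in $W$, and therefore
\begin{equation}\label{eq:four}
\deg_{G-L}(v)\le 4\qquad\text{for every } v\in V(G)\setminus B.
\end{equation}
Let $\Gamma=G/(E\setminus L)$. The edge set of $\Gamma$ is $L$.

\begin{claim}\label{claim:exchange}
There is a common independent set $I'$ with $\beta(I')>m$ such that $I'\cap L$ has cycle rank at most $2$ in $\Gamma$.
\end{claim}
\begin{clproof}
Form a completion $I$ of $W$ by using edges of $E\setminus L$ for as long as possible, and edges of $L$ afterwards.
At the end of the first stage, the current set has the same components as $E\setminus L$.
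Hence $L_0=I\cap L$ is a forest in $\Gamma$.

Let $J$ be a completion of $H$. Then $\abs{J}-\abs{I}=h-m>2h/3$.
Lemma~\ref{lem:cheap}, applied to $I$, $J$, and $L\setminus L_0$, gives a common independent set $I'$ with
\[\abs{I'}=r(E)+m+1\qquad\text{and}\qquad \abs{I'\cap(L\setminus L_0)}\le\frac{2h}{h-m}<3.\]
The equality implies that $\beta(I')\ge m+1$.
By the inequality, $I'\cap L$ has at most two edges outside the forest $L_0$ of $\Gamma$.
\end{clproof}

Let $W'$ be the union of all cycles in $I'$.
It is a frame of minimum degree at least $2$, and $\beta(W')=\beta(I')>m$.

\begin{claim}\label{claim:degree}
The edges of $Z=E(W')\cap L$ contribute at most $4$ to the degree of each vertex of $G$.
\end{claim}
\begin{clproof}
We may assume that $Z\neq\emptyset$.
Each edge $e\in Z$ lies on a cycle $C$ of $W'$.
The set $E(C)\cap L$ is even in $\Gamma$, so $e$ lies on a cycle of $\Gamma$ contained in $Z$.
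Thus the subgraph of $\Gamma$ formed by the edges of $Z$ and their ends has minimum degree at least $2$.
Its cycle rank is at most $2$ by Claim~\ref{claim:exchange}, so its maximum degree is at most $4$ by Lemma~\ref{lem:rank}(1).
Finally, the contribution of $Z$ at a vertex of $G$ is at most its contribution at the corresponding vertex of $\Gamma$.
\end{clproof}

By~\eqref{eq:four} and Claim~\ref{claim:degree}, every vertex outside $B$ has degree at most $8$ in $W'$.
A vertex of $B$ does not belong to $H$, so its degree in $W'$ is at most its degree in $W$.
Hence $W'$ is thin.

The frame $H$ is obtained from a largest common independent set for $G-B$.
For $I'$ we can take a common independent set of size $\abs{I}+1$ with the fewest elements in $L\setminus L_0$.
Both are found in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
Start with the null graph, and apply Proposition~\ref{prop:grow} for as long as its hypothesis holds.
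The hypothesis can be tested by matroid intersection.
Each round increases the cycle rank, so there are at most $\abs{E(G)}$ rounds.
We end with a thin frame $W$ whose set $B$ of branching vertices satisfies $\rho(G-B,S_1,S_2)\le 3\beta(W)$.

Proposition~\ref{prop:hitting} gives a hitting set $X$ of $(G-B,S_1,S_2)$ with $\abs{X}\le 3\beta(W)$.
Then $T=B\cup X$ is a hitting set of $(G,S_1,S_2)$.
By Lemma~\ref{lem:rank}, we have $\abs{B}\le 2\beta(W)$ and $\beta(W)\le 7\fvs(W)$.
Hence $\abs{T}\le 5\beta(W)\le 35\fvs(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $W$ and $T$ from Theorem~\ref{thm:frame}.
Every cycle of $W$ is an $(S_1,S_2)$-cycle, so $W$ has no $k$ vertex-disjoint cycles.
Therefore $\abs{T}\le 35\fvs(W)\le 35f(k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:applications}]
Take $W$ and $T$ from Theorem~\ref{thm:frame}.

(1) Every hitting set meets all cycles of $W$, so $\fvs(W)\le\tau(G,S_1,S_2)$.

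(2) We may assume that $k\le\abs{V(G)}+1$.
In any $n$-vertex graph, one can find in time $k^{\cO(1)}n$ either $k$ vertex-disjoint cycles or $\cO(k\log k)$ vertices meeting all cycles~\cite{LMSZ}.
Apply this to $W$. Return the cycles in the first case, and return $T$ in the second.

(3) There is a constant $c'_H$ such that, in every simple graph with no $H$-minor, $\fvs$ is at most $c'_H$ times the largest number of vertex-disjoint cycles~\cite{FST}.
Applied to $W$, this gives $\abs{T}\le 35c'_H\,\mu(G,S_1,S_2)$.
\end{proof}

\section{The case of many prescribed sets}\label{sec:family}

In this section, we prove Theorem~\ref{thm:family}.
Fix a graph $G$ and a family $\cS$ of pairwise disjoint vertex sets.
Subdividing every edge once, with the new vertices in no member of $\cS$, changes neither the packing number nor the hitting number of the $\cS$-cycles.
So we assume that no edge joins two different members of $\cS$.

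A \emph{split} $\pi$ assigns a side, $1$ or $2$, to each member of some subfamily of $\cS$.
We denote the size of this subfamily by $\abs{\pi}$.
A split $\pi'$ \emph{extends} $\pi$ if it makes all the assignments that $\pi$ makes.
Let $S_i(\pi)$ be the union of the members on side $i$.
A \emph{$\pi$-frame} is a frame for the sets $S_1(\pi)$ and $S_2(\pi)$, and we abbreviate $\rho(G,S_1(\pi),S_2(\pi))$ to $\rho(G,\pi)$.

Every cycle of a $\pi$-frame is an $\cS$-cycle, and a $\pi$-frame remains a frame for every extension of $\pi$.
Applying Lemma~\ref{lem:rank}(3) to $S_1(\pi)$ and to $S_2(\pi)$ gives the following.

\begin{lemma}\label{lem:few}
If $W$ is a $\pi$-frame, then $\pi$ extends a split $\pi_0$ such that $\abs{\pi_0}\le 2\beta(W)$ and $W$ is a $\pi_0$-frame.
\end{lemma}

We also need a symmetric form of~\eqref{eq:minmax}, which is essentially Tutte's linking theorem~\cite{Tutte} for graphs.
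In a graph with edge set $E$, let
\[\lambda(A)=r(A)+r(E\setminus A)-r(E).\]

\begin{lemma}\label{lem:linking}
If a doubly rooted graph $(G,S_1,S_2)$ satisfies $F_1\cap F_2=\emptyset$, then
\[\rho(G,S_1,S_2)=\min\{\lambda(A):F_1\subseteq A\subseteq E\setminus F_2\}.\]
\end{lemma}
\begin{proof}
Moving an edge of $F_1$ out of $A$ lowers $r_1(A)$ by one and raises $r_2(E\setminus A)$ by at most one.
Similarly, moving an edge of $F_2$ into $A$ does not increase $r_1(A)+r_2(E\setminus A)$.
So the minimum in~\eqref{eq:minmax} may be taken over the sets $A$ with $F_2\subseteq A\subseteq E\setminus F_1$.
For these sets, $r_1(A)+r_2(E\setminus A)=r(E)+\lambda(A)$.
The lemma follows because $\lambda(A)=\lambda(E\setminus A)$.
\end{proof}

The next proposition disposes of all but a few members of $\cS$ at once.

\begin{proposition}\label{prop:family}
Let $m$ be the largest cycle rank of a thin $\pi$-frame of $G$, over all splits $\pi$.
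Then there are $X\subseteq V(G)$ and $\cS_0\subseteq\cS$ with $\abs{X}\le 8m$ and $\abs{\cS_0}\le 8m$ such that no $\cS$-cycle of $G-X$ meets a member of $\cS\setminus\cS_0$.
\end{proposition}
\begin{proof}
Let $W$ be a thin frame attaining $m$.
By Lemma~\ref{lem:few}, it is a $\pi_0$-frame for a split $\pi_0$ with $\abs{\pi_0}\le 2m$.
Let $B$ be its set of branching vertices, so that $\abs{B}\le 2m$, and let $G'=G-B$.

Let $t$ be the maximum of $\rho(G',\pi)$ over all splits $\pi$ extending $\pi_0$.
For each such $\pi$, the graph $W$ is a thin $\pi$-frame of $G$ of largest cycle rank.
So $t\le 3m$ by Proposition~\ref{prop:grow}.
Apply Lemma~\ref{lem:few} to a split and a frame attaining $t$, and then add back the assignments of $\pi_0$.
This yields a split $\pi_1$ extending $\pi_0$ with
\[\rho(G',\pi_1)=t\qquad\text{and}\qquad\abs{\pi_1}\le 2m+2t\le 8m.\]
Let $\cS_0$ consist of the members to which $\pi_1$ assigns a side, and let $\cR=\cS\setminus\cS_0$.
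By the choice of $t$,
\begin{equation}\label{eq:stable}
\rho(G',\pi)=t\qquad\text{for every split $\pi$ extending $\pi_1$.}
\end{equation}

From now on, $E$, $r$, and $\lambda$ refer to $G'$.
For a vertex set $S$, let $F(S)$ be the set of edges of $G'$ with an end in $S$, and let $F_i=F(S_i(\pi_1))$.
The sets $F(S)$ with $S\in\cS$ are pairwise disjoint.
Define
\[\cL=\{A: F_1\subseteq A\subseteq E\setminus F_2\text{ and }\lambda(A)=t\}.\]

\begin{claim}\label{claim:lattice}
If $A,A'\in\cL$, then $A\cap A'$ and $A\cup A'$ belong to $\cL$, and
\[r(A\cap A')+r(A\cup A')=r(A)+r(A').\]
\end{claim}
\begin{clproof}
By Lemma~\ref{lem:linking}, both $\lambda(A\cap A')$ and $\lambda(A\cup A')$ are at least $t$.
Adding the submodular inequality for $r$ at $A$ and $A'$ to the one at their complements gives
$\lambda(A\cap A')+\lambda(A\cup A')\le 2t$.
So all of these inequalities are equalities.
\end{clproof}

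Extend $\pi_1$ by putting all of $\cR$ on side $2$.
By~\eqref{eq:stable} and Lemma~\ref{lem:linking}, some member of $\cL$ is disjoint from $F(S)$ for all $S\in\cR$.
Let $P$ be the union of all such members. Then $P\in\cL$ by Claim~\ref{claim:lattice}.

Next, for $S\in\cR$, extend $\pi_1$ by putting $S$ on side $1$ and the rest of $\cR$ on side $2$.
In the same way, we obtain $A_S\in\cL$ that contains $F(S)$ and is disjoint from $F(S')$ for all $S'\in\cR\setminus\{S\}$.
Put
\[D_S=A_S\setminus P\qquad\text{and}\qquad D=\bigcup_{S\in\cR}D_S.\]
Then $F(S)\subseteq D_S$.
Since $F_1\subseteq P$ and $A_S\cap F_2=\emptyset$, the set $D_S$ is disjoint from $F(S')$ for all $S'\in\cS\setminus\{S\}$.
For distinct $S,S'\in\cR$, the set $A_S\cap A_{S'}$ belongs to $\cL$ and is disjoint from $F(S'')$ for all $S''\in\cR$, so it is contained in $P$.
Hence the sets $D_S$ are pairwise disjoint.

Both $P$ and $P\cup D$ belong to $\cL$.
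Apply Lemma~\ref{lem:cut} in $G'$ to the partitions
\[(\emptyset,\ P,\ E\setminus P)\qquad\text{and}\qquad(\emptyset,\ P\cup D,\ E\setminus(P\cup D)),\]
and call the resulting vertex sets $X_1$ and $X_2$.
The set $X=B\cup X_1\cup X_2$ has size at most $2m+2t\le 8m$.

\begin{claim}\label{claim:atom}
If a cycle $C$ of $G-X$ meets $S\in\cR$, then $E(C)\subseteq D_S$.
\end{claim}
\begin{clproof}
The cycle $C$ has an edge in $F(S)\subseteq D_S$.
Lemma~\ref{lem:cut}(1) for $X_1$ and $X_2$ gives $E(C)\subseteq E\setminus P$ and $E(C)\subseteq P\cup D$.
So $E(C)\subseteq D$.
The vertices of $C$ lie in one component of $E\setminus P$.
By Lemma~\ref{lem:cut}(2) for $X_1$, they lie in pairwise different components of $P$.
Thus $C$ is still a cycle in $G'/P$.

Let $D'=D\setminus D_S$.
The sets $P\cup D_S$ and $P\cup D'$ are unions of members of $\cL$, so they belong to $\cL$.
Their intersection is $P$ and their union is $P\cup D$.
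By Claim~\ref{claim:lattice}, the rank of $D$ in $G'/P$ is the sum of the ranks of $D_S$ and $D'$ in $G'/P$.

Suppose that $C$ has an edge in $D'$.
Then $E(C)\cap D_S$ and $E(C)\cap D'$ are forests in $G'/P$.
Extend them to maximal forests of $G'/P$ within $D_S$ and $D'$, respectively.
The union of these two forests has the same rank as $D$, and its size equals this rank.
So the union is a forest, although it contains $C$. This is a contradiction.
\end{clproof}

A cycle with all its edges in $D_S$ meets no member of $\cS$ other than $S$, so it is not an $\cS$-cycle.
Hence Claim~\ref{claim:atom} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Let $m$, $X$, and $\cS_0$ be as in Proposition~\ref{prop:family}.
No $\pi$-frame contains $k$ vertex-disjoint cycles, so $m\le 7f(k)$ by Lemma~\ref{lem:rank}(2).
Delete $X$ and the vertices of all one-element members of $\cS_0$.
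This removes at most $16m\le 112f(k)$ vertices.

Let $\cS_1$ consist of the members of $\cS_0$ with more than one vertex.
Every remaining $\cS$-cycle meets two members of $\cS_1$.
We have $\abs{\cS_1}\le s$, where $s=\min\{q,56f(k)\}$.
Label the members of $\cS_1$ by distinct binary strings of length $\lceil\log_2s\rceil$.
Each coordinate defines a split $\pi$, and every remaining $\cS$-cycle is an $(S_1(\pi),S_2(\pi))$-cycle for at least one of these splits.
For each split, Theorem~\ref{thm:main} gives a hitting set of size at most $35f(k)$.
Adding these sets to the deleted vertices gives the stated bound.
\end{proof}

\section{Concluding notes}

The best bounding function for $(S_1,S_2)$-cycles lies between $f(k)$ and $35f(k)$.
We have not tried to optimize the constant.
For $k=2$, Theorem~\ref{thm:main} gives the upper bound $105$, and the example in~\cite{KKL} gives the lower bound $4$.

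\begin{question}
How large can $\tau(G,S_1,S_2)$ be when $\mu(G,S_1,S_2)=1$?
\end{question}

Theorem~\ref{thm:family} has the optimal order when the number of members with more than one vertex is bounded.
For arbitrary families, a factor of $\log k$ remains between the upper and lower bounds.

\begin{question}
Do $\cS$-cycles have a bounding function of order $k\log k$ that does not depend on $\cS$?
\end{question}

\end{document}
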